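\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{assumption}[proposition]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\MM}{\mathbb{M}}
\newcommand{\WW}{\mathbb{W}}
\newcommand{\clc}{\mathcal{C}}
\newcommand{\cls}{\mathcal{S}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sol}{\operatorname{Sol}}

\title{Many-Server Large Deviations for Join-the-Shortest-Queue:\\
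A Short Proof by Running Maxima}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the large deviation principle (LDP) of Budhiraja,
Friedlander and Wu for the occupancy process of a Join-the-Shortest-Queue system
with many servers. The hard part of that theorem is the lower bound, because a
control of finite cost can drive more than one trajectory. We resolve this with one
explicit formula: each coordinate of the trajectory is shifted up slightly and then
capped at its own running maximum. The new trajectory has almost the same cost, and
Gronwall's inequality shows that it is the only one driven by its control. The
theorem then follows from the LDP for Poisson random measures and a deterministic
compactness lemma.

\medskip
\noindent{\bf AMS 2020 subject classifications:} 60F10, 60K25, 90B15, 60J74.

\noindent{\bf Keywords:} large deviations, load balancing, JSQ, discontinuous
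statistics, diminishing rates, Skorokhod problem, running maximum.
\end{abstract}

\section{Introduction}

In the Join-the-Shortest-Queue (JSQ) model, $n$ exponential servers of unit rate
each keep their own queue. Jobs arrive in a Poisson stream of rate $n\lambda_n$,
where $\lambda_n\to\lambda\in(0,\infty)$, and each job is sent to a queue of minimal
length. The state is described by the occupancy process $X^n=(X^n_1,X^n_2,\ldots)$,
where $X^n_k(t)$ is the fraction of servers that hold at least $k$ jobs at time $t$.
Budhiraja, Friedlander and Wu \cite{BFW} proved a sample path large deviation
principle (LDP) for $X^n$, jointly with an associated free process $Y^n$, and used
it to compute decay rates for the probabilities of long queues. The purpose of this
work is to give a much shorter proof of their LDP, which is restated below as
Theorem \ref{thm:main}. The path space and the rate function are the same, and the
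hypothesis on the initial state is slightly weaker.

As explained in \cite{BFW}, the difficulty comes from three features acting
together. The state has infinitely many coordinates. The effect of an arrival
changes discontinuously when a coordinate reaches $1$. The rate of departures from
queues of length $k$ vanishes with $X^n_k-X^n_{k+1}$. Large deviations with
vanishing rates are studied in \cite{SW,DRW,AAPR}, among other works. There the
lower bound is obtained by moving a path away from the degenerate set, for finite
dimensional models with continuous rates. An LDP for JSQ with a fixed number of
servers is proved in \cite{PV}. For the many-server regime, see \cite{MBLW} for the
law of large numbers and \cite{EG} for a diffusion limit.

The only earlier proof of Theorem \ref{thm:main} that we know is the one in
\cite{BFW}, with the correction in \cite{BFWerr}. It starts from the variational
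representation of \cite{BDM}. For the lower bound it approximates a given trajectory
by one that is uniquely determined by its control. This is done in several stages
\cite[Lemmas 5.1--5.4]{BFW}. An induction over levels removes short excursions of
the shortest queue length, until that length changes only finitely often. The
trajectory is then rebuilt near each change, and gaps are cut into the controls.
Finally, uniqueness is proved by a case analysis and an $\ell^1$ estimate.

We now describe our proof. We keep from \cite{BFW} the description of the model and
the plan of approximating by uniquely driven trajectories, but we replace all of the
stages above by one formula. Given a trajectory $\zeta$ of finite cost, put
\begin{equation}\label{eq:intro}
\bar\zeta_k(t)\doteq\min\Big\{\zeta_k(t)+\eps_k,\ \max_{s\le t}\zeta_k(s)\Big\},
\qquad \eps_k\doteq\eps\Big(1+\frac1k\Big).
\end{equation}
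Since $\eps_k$ is strictly decreasing in $k$, the shift opens a gap between
consecutive coordinates. The running maximum restores the initial condition and the
constraint $\bar\zeta_k\le1$. The coordinate $\bar\zeta_k$ can decrease only while
it equals $\zeta_k+\eps_k$, and then
$\bar\zeta_k-\bar\zeta_{k+1}\ge\eps_k-\eps_{k+1}$. So departures are needed only
where their rate is bounded away from zero. Since $\inf_k\eps_k>0$, all but finitely
many coordinates need no departures at all. As a result $\bar\zeta$ is driven by a
control for which the state equation is Lipschitz, with a constant that is
integrable in time. The length of the shortest queue never enters the argument, and
it may change infinitely often.

The rest of the proof is soft. The pair $(X^n,Y^n)$ solves a pathwise equation
driven by Poisson random measures (PRM), whose LDP is classical. One compactness
lemma for this equation transfers both large deviation bounds and also gives compact
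sub-level sets. No stochastic controls or martingale estimates are needed. This
transfer is a form of the extended contraction principle (cf.\ \cite{Garcia}), and
the compactness lemma is a deterministic counterpart of
\cite[Lemmas 3.3, 3.4, 6.1 and 6.2]{BFW}. Describing a path through its fluxes, as
we do in Section \ref{sec:approx}, is also a familiar device (cf.\ \cite{PR}). The
part of the proof that we believe to be new is the approximation \eqref{eq:intro}.

The paper is arranged as follows. Section \ref{sec:model} gives the model, the rate
function and the theorem. Section \ref{sec:rep} contains the pathwise representation
and the compactness lemma. The upper bound, the lower bound and the compactness of
sub-level sets are proved in Sections \ref{sec:upper}, \ref{sec:lower} and
\ref{sec:compact}. No result of \cite{BFW} is used in the proofs. Numbered
statements in cited papers refer to their arXiv versions.

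\subsection{Notation}
Fix $T\in(0,\infty)$ and write $\|f\|_t\doteq\sup_{0\le s\le t}|f(s)|$. Sequence
spaces carry the product topology. Let $\DD$ be the space of right continuous paths
with left limits from $[0,T]$ to $\RR^\infty\times\RR^\infty$, with the Skorokhod
topology. Uniform convergence of every coordinate implies convergence in $\DD$. Let
\[
\WW\doteq\{w\in\RR^\infty:1\ge w_1\ge w_2\ge\cdots\ge0\}.
\]
For a $\WW$-valued path $\zeta$ we set $\zeta_0\doteq1$ and
$r_k\doteq\zeta_k-\zeta_{k+1}$. Bars and tildes on $\zeta$ carry over to $r$.

Let $E\doteq[0,T]\times[0,1]$ and $E_t\doteq(0,t]\times[0,1]$. Denote by $\MM$ the
Polish space of finite measures on $E$ with the weak topology, and by $\MM^\infty$
the space of sequences $(\nu_k)_{k\in\NN_0}$ in $\MM$. Finally, let
$\ell(u)\doteq u\log u-u+1$ for $u\ge0$. This function is convex and nonnegative,
$\ell(0)=1$, $\ell(1)=0$, and
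\begin{equation}\label{eq:ell}
u\le\ell(u)+2,\qquad u\ge0.
\end{equation}

\section{Model and Results}\label{sec:model}

This section recalls the setting of \cite{BFW} and states the theorem.

\subsection{Model Description}
Put $\vartheta^n_0\doteq\lambda_n$, $\vartheta_0\doteq\lambda$, and
$\vartheta^n_k\doteq\vartheta_k\doteq1$ for $k\ge1$. Let $D^n_k$, $k\in\NN_0$, be
independent PRM on $E$ with intensities $n\vartheta^n_k\,ds\,dy$, and let
$\nu^n\doteq(D^n_k/n)_{k\in\NN_0}\in\MM^\infty$. The atoms of $D^n_0$ are the
arrivals. For $k\ge1$, the atoms of $D^n_k$ are potential departures from queues of
length $k$.

Let $x^n\in\WW$ be the occupancy vector of a deterministic initial configuration of
$n$ finite queues. With $X^n_0\doteq1$, the occupancy process is given for $k\ge1$
by
\begin{align}
X^n_k(t)&=x^n_k+\int_{E_t}\one_{\{X^n_{k-1}(s-)=1,\ X^n_k(s-)<1\}}\,\nu^n_0(ds\,dy)
-Q^n_k(t),\label{eq:X}\\
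Q^n_k(t)&\doteq\int_{E_t}\one_{\{y<X^n_k(s-)-X^n_{k+1}(s-)\}}\,\nu^n_k(ds\,dy).\notag
\end{align}
The free process, in which every arrival is credited to the first coordinate, is
\begin{equation}\label{eq:Y}
Y^n_k(t)\doteq x^n_k+\one_{\{k=1\}}\nu^n_0(E_t)-Q^n_k(t),\qquad k\ge1.
\end{equation}

\subsection{Skorokhod Problem}
The two processes are related by a reflection that passes the overflow of each
coordinate to the next one.

\begin{definition}\label{def:SP}
Let $\psi$ be a right continuous $\RR^\infty$-valued path with left limits such that
$\psi_k(0)\le1$ for all $k$. A pair $(\zeta,\eta)$ of right continuous paths with
left limits solves the Skorokhod problem for $\psi$ if, with $\eta_0\doteq0$, the
following hold for each $k\ge1$:
\begin{enumerate}[(i)]
\item $\zeta_k=\psi_k+\eta_{k-1}-\eta_k\le1$;
\item $\eta_k(0)=0$, $\eta_k$ is nondecreasing, and
$\int_0^T\one_{\{\zeta_k(s)<1\}}\,d\eta_k(s)=0$.
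\end{enumerate}
\end{definition}

The next lemma is essentially \cite[Lemma 2.2]{BFW}. We include its proof.

\begin{lemma}\label{lem:SP}
The Skorokhod problem has a unique solution, and we write $\zeta=\Gamma(\psi)$. If
all coordinates of $\psi$ are continuous, or all are absolutely continuous, then the
same is true of $\zeta$ and $\eta$. If $\tilde\zeta=\Gamma(\tilde\psi)$, then
\begin{equation}\label{eq:lip}
\|\zeta_k-\tilde\zeta_k\|_t\le2\sum_{i=1}^k\|\psi_i-\tilde\psi_i\|_t,
\qquad k\ge1,\ t\in[0,T].
\end{equation}
\end{lemma}

\begin{proof}
Given $\eta_{k-1}$, conditions (i) and (ii) form the classical one-dimensional
reflection problem. Its unique solution (see \cite[Theorem 6.1]{CY}) is
\[
\eta_k(t)=\sup_{s\le t}\big(\psi_k(s)+\eta_{k-1}(s)-1\big)^+.
\]
A running supremum preserves continuity and absolute continuity, and it is
$1$-Lipschitz for $\|\cdot\|_t$. Induction on $k$ therefore gives existence,
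uniqueness, the stated regularity, and
$\|\eta_k-\tilde\eta_k\|_t\le\sum_{i\le k}\|\psi_i-\tilde\psi_i\|_t$. Inserting this
bound in (i) gives \eqref{eq:lip}.
\end{proof}

\subsection{Rate Function}
Fix $x\in\WW$ with $\sum_kx_k<\infty$. Let $\clc_T$ be the set of
$(\zeta,\psi)\in\DD$ with absolutely continuous coordinates such that
\[
\zeta(0)=\psi(0)=x,\qquad\zeta(t)\in\WW\ \text{ for all }t,\qquad
\sup_{t\le T}\sum_{k\ge1}\zeta_k(t)<\infty,\qquad\zeta=\Gamma(\psi).
\]
A \emph{control} is a sequence $\varphi=(\varphi_k)_{k\in\NN_0}$ of measurable maps
$E\to\RR_+$. For $(\zeta,\psi)\in\clc_T$, let $\cls_T(\zeta,\psi)$ be the set of
controls such that, for all $k\ge1$ and $t\in[0,T]$,
\begin{equation}\label{eq:ode}
\psi_k(t)=x_k+\one_{\{k=1\}}\lambda\int_{E_t}\varphi_0(s,y)\,ds\,dy
-\int_{E_t}\one_{\{y<r_k(s)\}}\varphi_k(s,y)\,ds\,dy.
\end{equation}
Define
\begin{equation}\label{eq:rate}
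I_T(\zeta,\psi)\doteq\inf_{\varphi\in\cls_T(\zeta,\psi)}\
\sum_{k=0}^\infty\vartheta_k\int_E\ell(\varphi_k(s,y))\,ds\,dy
\end{equation}
on $\clc_T$, and $I_T\doteq\infty$ on $\DD\setminus\clc_T$. The sum in
\eqref{eq:rate} is called the \emph{cost} of $\varphi$.

\subsection{Main Result}
The following assumption is in force throughout.

\begin{assumption}\label{ass}
For each $k$, $x^n_k\to x_k$ as $n\to\infty$, and $\sum_kx_k<\infty$.
\end{assumption}

In \cite{BFW} it is assumed that $x^n\to x$ and $\sup_n\sum_kx^n_k<\infty$. This
implies Assumption \ref{ass} by Fatou's lemma.

\begin{theorem}[{\cite[Theorem 2.4]{BFW}}]\label{thm:main}
The sub-level sets of $I_T$ are compact, and $(X^n,Y^n)$ satisfies the LDP in $\DD$
with speed $n$ and rate function $I_T$.
\end{theorem}

\begin{proof}
Three statements have to be shown.
\begin{enumerate}[(1)]
\item Upper bound: for each closed $F\subset\DD$,
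\begin{equation}\label{eq:upper}
\limsup_{n\to\infty}\frac1n\log\PP\big((X^n,Y^n)\in F\big)\le-\inf_FI_T.
\end{equation}
\item Lower bound: for each open $O\subset\DD$,
\begin{equation}\label{eq:lower}
\liminf_{n\to\infty}\frac1n\log\PP\big((X^n,Y^n)\in O\big)\ge-\inf_OI_T.
\end{equation}
\item For each $c<\infty$, the set $\{I_T\le c\}$ is compact in $\DD$.
\end{enumerate}
They are the subjects of Sections \ref{sec:upper}, \ref{sec:lower} and
\ref{sec:compact}, in that order.
\end{proof}

\section{Representation and Convergence of Driven Paths}\label{sec:rep}

We first record the LDP for the noise $\nu^n$. We then regard both $(X^n,Y^n)$ and
the trajectories of finite cost as solutions of one equation driven by measures, and
study how its solutions behave when the measures converge.

\subsection{Large Deviations of the Noise}
For a control $\varphi$ with integrable components, let $\nu^\varphi\in\MM^\infty$
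have components $\vartheta_k\varphi_k\,ds\,dy$. By \eqref{eq:ell}, this covers all
controls of finite cost. Let $J(\nu^\varphi)$ be the cost of $\varphi$, and put
$J(\nu)\doteq\infty$ if some $\nu_k$ is not absolutely continuous.

We use the following Poisson form of Sanov's theorem (see \cite[Lemma 3.6]{DGC}, and
\cite[Proposition 3.6]{HJP} for constant $\theta_n$).

\begin{quote}\it
Let $\theta_n\to\theta\in(0,\infty)$ and let $D^n$ be a PRM on $E$ with intensity
$n\theta_n\,ds\,dy$. Then $D^n/n$ satisfies the LDP in $\MM$ with speed $n$. The
rate function has compact sub-level sets. It equals $\theta\int_E\ell(f)\,ds\,dy$ at
the measure $\theta f\,ds\,dy$, and it is infinite at measures that are not
absolutely continuous.
\end{quote}

\begin{proposition}\label{prop:noise}
The sub-level sets of $J$ are compact, and $\nu^n$ satisfies the LDP in $\MM^\infty$
with speed $n$ and rate function $J$.
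\end{proposition}

\begin{proof}
The components of $\nu^n$ are independent and $\MM$ is Polish. Hence finitely many
components jointly satisfy the LDP with the sum of their rate functions
\cite[Exercises 4.1.10 and 4.2.7]{DZ}. The Dawson--G\"artner theorem
\cite[Theorem 4.6.1]{DZ} gives the LDP on the countable product. Its rate function
has compact sub-level sets and is the supremum of these finite sums, which is $J$.
\end{proof}

\subsection{Pathwise Representation}
For $w\in\WW$ and $\nu\in\MM^\infty$, let $\Sol(w,\nu)$ be the set of all
$(\zeta,\psi)\in\DD$ such that $\zeta$ is $\WW$-valued, $\zeta=\Gamma(\psi)$, and
\begin{equation}\label{eq:sol}
\psi_k(t)=w_k+\one_{\{k=1\}}\nu_0(E_t)-\nu_k\{(s,y)\in E_t:y<r_k(s-)\},
\qquad k\ge1,\ t\in[0,T].
\end{equation}
This set may have more than one element (see Remark \ref{rem:nonunique}).

\begin{lemma}\label{lem:rep}
\begin{enumerate}[(a)]
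\item Almost surely, $(X^n,Y^n)\in\Sol(x^n,\nu^n)$.
\item Let $\varphi$ have finite cost. Then $z\in\Sol(x,\nu^\varphi)$ if and only if
$z\in\clc_T$ and $\varphi\in\cls_T(z)$. Consequently,
\begin{equation}\label{eq:contraction}
I_T(z)=\inf\{J(\nu):z\in\Sol(x,\nu)\},\qquad z\in\DD.
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Equation \eqref{eq:sol} is \eqref{eq:Y}. Let
$\eta^n_k(t)\doteq\int_{E_t}\one_{\{X^n_k(s-)=1\}}\nu^n_0(ds\,dy)$ for $k\ge1$, and
$\eta^n_0\doteq0$. The indicator in \eqref{eq:X} equals
$\one_{\{X^n_{k-1}(s-)=1\}}-\one_{\{X^n_k(s-)=1\}}$, so
$X^n_k=Y^n_k+\eta^n_{k-1}-\eta^n_k$. Almost surely no two atoms occur at the same
time, so $X^n_k(s)=1$ at every jump time $s$ of $\eta^n_k$. Thus $X^n=\Gamma(Y^n)$.

(b) For continuous $\zeta$, equations \eqref{eq:ode} and \eqref{eq:sol} coincide.
This proves the ``if'' part. Conversely, let $(\zeta,\psi)\in\Sol(x,\nu^\varphi)$.
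The coordinates of $\psi$ are absolutely continuous by \eqref{eq:sol}, and those of
$\zeta$ are so by Lemma \ref{lem:SP}. Also $\zeta(0)=\psi(0)=x$, and for all $k$,
\[
\sum_{i=1}^k\zeta_i(t)=\sum_{i=1}^k\psi_i(t)-\eta_k(t)
\le\sum_{i=1}^\infty x_i+\nu^\varphi_0(E)<\infty.
\]
Hence $(\zeta,\psi)\in\clc_T$ and $\varphi\in\cls_T(\zeta,\psi)$.
\end{proof}

\subsection{Compactness and Limit Points}

\begin{lemma}\label{lem:limit}
Suppose that $w^j\to x$ in $\WW$ and $\mu^j\to\nu$ in $\MM^\infty$, with
$J(\nu)<\infty$. Then every sequence $(\zeta^j,\psi^j)\in\Sol(w^j,\mu^j)$ has a
subsequence that converges in $\DD$ to an element of $\Sol(x,\nu)$.
\end{lemma}

\begin{proof}
Since $\nu_k$ is absolutely continuous, $\mu^j_k(B)\to\nu_k(B)$ for each Borel set
$B$ whose boundary is Lebesgue null. Recall also that if nondecreasing functions on
$[0,T]$ converge pointwise to a continuous function, then they converge uniformly.
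In particular $\mu^j_0(E_t)\to\nu_0(E_t)$ uniformly in $t$.

Let $q^j_k(t)\doteq\mu^j_k\{(s,y)\in E_t:y<r^j_k(s-)\}$, where
$r^j_k\doteq\zeta^j_k-\zeta^j_{k+1}$. Then $q^j_k(0)=0$ and
\[
0\le q^j_k(t)-q^j_k(s)\le\mu^j_k(E_t\setminus E_s),\qquad s\le t.
\]
By Helly's theorem and a diagonal argument, we can pass to a subsequence along which
$q^j_k\to q_k$ pointwise for every $k$. The increments of $q_k$ are bounded by
$\nu_k(E_t\setminus E_s)$, so $q_k$ is continuous and the convergence is uniform.
Thus $\psi^j_k$ converges uniformly to the continuous function
\[
\psi_k(t)\doteq x_k+\one_{\{k=1\}}\nu_0(E_t)-q_k(t).
\]
By Lemma \ref{lem:SP}, $\zeta\doteq\Gamma(\psi)$ is continuous and
$\zeta^j_k\to\zeta_k$ uniformly for each $k$. In particular $\zeta$ is $\WW$-valued.

It remains to identify $q_k(t)$. For $\delta\in\RR$ let
$B_\delta\doteq\{(s,y)\in E_t:y<r_k(s)+\delta\}$. The boundary of this set is
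Lebesgue null because $r_k$ is continuous. For $\delta>0$ and large $j$ we have
$\mu^j_k(B_{-\delta})\le q^j_k(t)\le\mu^j_k(B_\delta)$, and therefore
$\nu_k(B_{-\delta})\le q_k(t)\le\nu_k(B_\delta)$. Letting $\delta\downarrow0$ gives
$q_k(t)=\nu_k(B_0)$, which is \eqref{eq:sol}.
\end{proof}

Both large deviation bounds use this lemma in the following form. For a closed set
$F\subset\DD$ and $N\in\NN$, let $A_N(F)$ be the closure in $\MM^\infty$ of
\[
\{\mu\in\MM^\infty:\Sol(x^n,\mu)\cap F\ne\emptyset\text{ for some }n\ge N\}.
\]
These sets decrease as $N$ increases.

\begin{corollary}\label{cor:transfer}
\begin{enumerate}[(a)]
\item For $n\ge N$, $\PP((X^n,Y^n)\in F)\le\PP(\nu^n\in A_N(F))$.
\item If $\nu\in\bigcap_NA_N(F)$ and $J(\nu)<\infty$, then
$\Sol(x,\nu)\cap F\ne\emptyset$.
\end{enumerate}
\end{corollary}

\begin{proof}
Part (a) follows from Lemma \ref{lem:rep}(a). In part (b), there are $n_j\ge j$,
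$\mu^j\to\nu$ and $z^j\in\Sol(x^{n_j},\mu^j)\cap F$. By Lemma \ref{lem:limit}, the
$z^j$ have a limit point in $\Sol(x,\nu)$. It lies in $F$ because $F$ is closed.
\end{proof}

\section{Upper Bound}\label{sec:upper}

Let $F$ be closed and let $c<\inf_FI_T$. By Corollary \ref{cor:transfer}(b) and
\eqref{eq:contraction}, the compact set $\{J\le c\}$ does not meet
$\bigcap_NA_N(F)$. It is therefore disjoint from $A_N(F)$ for some $N$. Corollary
\ref{cor:transfer}(a) and Proposition \ref{prop:noise} give
\[
\limsup_{n\to\infty}\frac1n\log\PP\big((X^n,Y^n)\in F\big)\le-\inf_{A_N(F)}J\le-c.
\]
Letting $c\uparrow\inf_FI_T$ proves \eqref{eq:upper}. \qed

\section{Lower Bound}\label{sec:lower}

The lower bound rests on the approximation result in Lemma \ref{lem:approx}. In
Section \ref{sec:lowerproof} we state that lemma and deduce \eqref{eq:lower} from
it. Section \ref{sec:unique} gives a simple criterion for uniqueness. In Section
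\ref{sec:approx} we prove the lemma by showing that the trajectory \eqref{eq:intro}
meets this criterion.

\subsection{Proof of the Lower Bound}\label{sec:lowerproof}

\begin{lemma}\label{lem:approx}
Suppose that $J(\nu)<\infty$ and $z\in\Sol(x,\nu)$. Let $O\subset\DD$ be an open set
containing $z$, and let $\sigma>0$. Then there are $\bar z\in O$ and
$\bar\nu\in\MM^\infty$ such that
\[
\Sol(x,\bar\nu)=\{\bar z\}\qquad\text{and}\qquad J(\bar\nu)\le J(\nu)+\sigma.
\]
\end{lemma}

Let $O$ be open, let $z\in O$ have $I_T(z)<\infty$, and let $\sigma>0$. By
\eqref{eq:contraction} and Lemma \ref{lem:approx}, there is a $\bar\nu$ with
$J(\bar\nu)\le I_T(z)+2\sigma$ such that $\Sol(x,\bar\nu)$ does not meet the closed
set $F\doteq\DD\setminus O$. By Corollary \ref{cor:transfer}(b), $\bar\nu$ belongs
to the open set $\MM^\infty\setminus A_N(F)$ for some $N$. Corollary
\ref{cor:transfer}(a) and Proposition \ref{prop:noise} now give
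\[
\liminf_{n\to\infty}\frac1n\log\PP\big((X^n,Y^n)\in O\big)
\ge\liminf_{n\to\infty}\frac1n\log\PP\big(\nu^n\notin A_N(F)\big)
\ge-J(\bar\nu)\ge-I_T(z)-2\sigma.
\]
Since $z$ and $\sigma$ are arbitrary, \eqref{eq:lower} follows. \qed

\subsection{A Uniqueness Criterion}\label{sec:unique}

\begin{lemma}\label{lem:unique}
Let $\varphi$ be a control with $\varphi_0$ integrable. Suppose there is an
$L\in L^1[0,T]$ such that $\varphi_k(t,y)\le L(t)$ a.e.\ for every $k\ge1$. Then
$\Sol(x,\nu^\varphi)$ has at most one element.
\end{lemma}

\begin{proof}
Let $(\zeta,\psi)$ and $(\tilde\zeta,\tilde\psi)$ be two elements. By
\eqref{eq:sol},
\[
\|\psi_k-\tilde\psi_k\|_t\le\int_0^tL(s)\,|r_k(s)-\tilde r_k(s)|\,ds.
\]
Hence $u(t)\doteq\sum_{k\ge1}2^{-k}\|\psi_k-\tilde\psi_k\|_t$ is bounded. By
\eqref{eq:lip} we have $\sum_{k\ge1}2^{-k}\|\zeta_k-\tilde\zeta_k\|_t\le4u(t)$, and
so $\sum_{k\ge1}2^{-k}\|r_k-\tilde r_k\|_t\le12u(t)$. It follows that
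$u(t)\le12\int_0^tL(s)u(s)\,ds$. Gronwall's inequality gives $u=0$.
\end{proof}

\begin{remark}\label{rem:nonunique}
Finite cost alone does not give uniqueness, so some approximation is needed. Take
$T=\lambda=1$ and $x=(1,1,0,\ldots)$. Let $\varphi_1(t,y)=1/(2\sqrt y)$ for $y>0$,
$\varphi_2(t,y)=2\cdot\one_{\{y<1/2\}}$, and $\varphi_k=1$ for all other $k$. This
control has finite cost. Both $\rho(t)=0$ and $\rho(t)=t^2/4$ solve
$\rho'=\sqrt\rho$, and each of them gives an element of $\Sol(x,\nu^\varphi)$,
namely
\[
\zeta=(1,\,1-\rho,\,0,\ldots),\qquad\psi=(1+t-\rho,\,1-t,\,0,\ldots),\qquad
\eta=(t-\rho,\,0,\ldots).
\]
\end{remark}

\subsection{Proof of Lemma \ref{lem:approx}}\label{sec:approx}

Write $z=(\zeta,\psi)$ and $\nu=\nu^\varphi$, and let $\eta$ be the reflection term
of $\psi$. By Lemma \ref{lem:rep}(b), $z\in\clc_T$. Relations that involve
derivatives or fluxes are understood to hold for a.e.\ $t$. We use repeatedly that
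two absolutely continuous functions have the same derivative a.e.\ on the set where
they agree.

\medskip
\noindent{\bf Step 1: The fluxes of the given trajectory.}
For $k\ge1$ define
\[
a(t)\doteq\lambda\int_0^1\varphi_0(t,y)\,dy,\qquad
d_k(t)\doteq\int_0^{r_k(t)}\varphi_k(t,y)\,dy,\qquad
b_k\doteq\zeta_k'+d_k.
\]
These functions are integrable. They are the total arrival rate, the rate of
departures from queues of length $k$, and the rate of arrivals to queues of length
$k-1$. Let
\[
m_k(t)\doteq\max_{s\le t}\zeta_k(s).
\]
Since $k\zeta_k\le\sum_i\zeta_i$ and $z\in\clc_T$, we have $m_k(T)\to0$ as
$k\to\infty$. Fix $K\ge1$ with $m_K(T)<1$. We claim that
\begin{equation}\label{eq:flux}
b_k\ge0,\qquad b_k=0\ \text{ on }\{\zeta_{k-1}<1\},\qquad\sum_{k=1}^Kb_k=a.
\end{equation}
In particular $b_k=0$ for $k>K$.

To see this, put $e_0\doteq a$ and $e_k\doteq\eta_k'$ for $k\ge1$. By \eqref{eq:ode}
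and Definition \ref{def:SP}, we have $b_k=e_{k-1}-e_k$, all $e_k$ are nonnegative,
and $e_k=0$ on $\{\zeta_k<1\}$. Thus $b_k=e_{k-1}\ge0$ on $\{\zeta_k<1\}$. On
$\{\zeta_k=1\}$ we have $\zeta_k'=0$, so $b_k=d_k\ge0$. On $\{\zeta_{k-1}<1\}$ both
$e_{k-1}$ and $e_k$ vanish. Finally, the sum telescopes to $e_0-e_K=a$. This proves
\eqref{eq:flux}.

Since $\zeta_k'\le b_k$ and $b_k\ge0$, we have $0\le m_k(t)-m_k(s)\le\int_s^tb_k$
for $s\le t$. So $m_k$ is absolutely continuous and
\begin{equation}\label{eq:m}
0\le m_k'\le b_k.
\end{equation}

\medskip
\noindent{\bf Step 2: The new trajectory.}
Let $\eps>0$ and $\eps_k\doteq\eps(1+1/k)$, and define
\[
\bar\zeta_k\doteq\min\{\zeta_k+\eps_k,\ m_k\},\qquad k\ge1.
\]
Both terms in the minimum are absolutely continuous in $t$ and nonincreasing in $k$,
and $\zeta_k\le m_k\le1$. Hence $\bar\zeta$ is a $\WW$-valued path with absolutely
continuous coordinates, $\bar\zeta(0)=x$, and
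\begin{equation}\label{eq:close}
\zeta_k\le\bar\zeta_k\le\zeta_k+\eps_k.
\end{equation}
Departures from queues of length $k$ will be kept only on the set of times
\[
G_k\doteq\{m_k\ge\zeta_k+\eps_k\}\ \cup\ \{m_k=\zeta_k,\ r_k\ge2\eps_k\}.
\]
These sets have three properties.
\begin{enumerate}[(G1)]
\item On $G_k$, $\bar r_k\ge\max\{r_k/2,\ \eps_k-\eps_{k+1}\}$.
\item For fixed $\eps$, only finitely many $G_k$ are nonempty.
\item If $r_k(t)>0$, then $t\in G_k$ for all sufficiently small $\eps$.
\end{enumerate}
For (G1), use $\bar\zeta_{k+1}\le\zeta_{k+1}+\eps_{k+1}$. On the first part of $G_k$
we have $\bar\zeta_k=\zeta_k+\eps_k$, so $\bar r_k\ge r_k+\eps_k-\eps_{k+1}$. On the
second part we have $\bar\zeta_k=\zeta_k$, so
$\bar r_k\ge r_k-\eps_k\ge r_k/2\ge\eps_k$. Property (G2) holds because $m_k>\eps$
on $G_k$, while $m_k(T)\to0$. For (G3), the point $t$ eventually lies in the first
part of $G_k$ if $m_k(t)>\zeta_k(t)$, and in the second part otherwise.

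\medskip
\noindent{\bf Step 3: The new control.}
Put
\[
\bar d_k\doteq d_k\one_{G_k},\qquad\bar b_k\doteq\bar\zeta_k'+\bar d_k,\qquad
\bar a\doteq\sum_{k\ge1}\bar b_k.
\]
On $G_k$ the difference $\bar\zeta_k-\zeta_k$ equals $\eps_k$ or $0$, so
$\bar\zeta_k'=\zeta_k'$ and $\bar b_k=b_k$. Off $G_k$ we have $\bar\zeta_k=m_k$, so
$\bar b_k=m_k'$. By \eqref{eq:flux} and \eqref{eq:m},
\begin{equation}\label{eq:dom}
0\le\bar b_k\le b_k,\qquad0\le\bar a\le a.
\end{equation}
Define
\[
\bar\psi_k(t)\doteq x_k+\int_0^t\big(\one_{\{k=1\}}\bar a-\bar d_k\big)\,ds,\qquad
\bar\eta_k(t)\doteq\int_0^t\sum_{i>k}\bar b_i\,ds,\qquad k\ge1,
\]
and $\bar\eta_0\doteq0$. Then $\bar\eta_k$ is nondecreasing and
\[
\bar\psi_k+\bar\eta_{k-1}-\bar\eta_k
=x_k+\int_0^{\,\cdot}(\bar b_k-\bar d_k)\,ds=\bar\zeta_k.
\]
On $\{\bar\zeta_k<1\}$ we have $\zeta_{i-1}\le\zeta_k<1$ for all $i>k$, by
\eqref{eq:close}. So $\bar\eta_k'=0$ on this set, by \eqref{eq:flux} and
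\eqref{eq:dom}. Therefore $\bar\zeta=\Gamma(\bar\psi)$.

Now let
\[
\bar\varphi_0(t,y)\doteq\frac{\bar a(t)}{\lambda},\qquad
\bar\varphi_k(t,y)\doteq
\begin{cases}
\bar d_k(t)/\bar r_k(t),&y<\bar r_k(t),\\
1,&y\ge\bar r_k(t),
\end{cases}
\qquad k\ge1.
\]
By (G1), $\bar d_k=0$ wherever $\bar r_k=0$. Thus
$\int_0^{\bar r_k(t)}\bar\varphi_k(t,y)\,dy=\bar d_k(t)$, and
$\bar z\doteq(\bar\zeta,\bar\psi)$ belongs to $\Sol(x,\bar\nu)$, where
$\bar\nu\doteq\nu^{\bar\varphi}$. Again by (G1), for all $k\ge1$,
\[
\bar\varphi_k(t,y)\le1+\sum_{i:\,G_i\ne\emptyset}\frac{d_i(t)}{\eps_i-\eps_{i+1}}.
\]
The right side is integrable by (G2). Lemma \ref{lem:unique} now shows that
$\Sol(x,\bar\nu)=\{\bar z\}$.

\medskip
\noindent{\bf Step 4: Convergence of the trajectories.}
Let $\eps\to0$ along a sequence. Since $d_k=0$ wherever $r_k=0$, property (G3) and
dominated convergence give $\bar d_k\to d_k$ in $L^1[0,T]$. By \eqref{eq:dom} and
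\eqref{eq:close},
\[
\int_0^T|b_k-\bar b_k|\,dt
=\int_0^T(d_k-\bar d_k)\,dt-\big(\bar\zeta_k(T)-\zeta_k(T)\big)\longrightarrow0.
\]
Summing over $k\le K$ gives $\bar a\to a$ in $L^1[0,T]$. Hence
$\bar\psi_k\to\psi_k$ uniformly for each $k$. Together with \eqref{eq:close}, this
shows that $\bar z\to z$ in $\DD$.

\medskip
\noindent{\bf Step 5: The cost.}
Let $g(u,r)\doteq u\log(u/r)-u$ for $u,r>0$, and $g(0,r)\doteq0$ for $r\ge0$. Then
$r\ell(u/r)=g(u,r)+r$ for $r>0$. Put $c_k\doteq g(d_k,r_k)+r_k\ge0$. We apply
Jensen's inequality to $\varphi_0(t,\cdot)$ on $[0,1]$ and to $\varphi_k(t,\cdot)$
on $[0,r_k(t))$. Since $\sum_{k\ge1}r_k=\zeta_1$, we get
\begin{equation}\label{eq:jensen}
J(\nu)\ge\int_0^T\Big[\lambda\ell(a/\lambda)+\sum_{k\ge1}c_k\Big]dt
=\int_0^T\Big[\lambda\ell(a/\lambda)+\zeta_1+\sum_{k\ge1}g(d_k,r_k)\Big]dt.
\end{equation}
For the new control, $\sum_{k\ge1}\bar r_k=\bar\zeta_1$ because
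$\bar\zeta_k\le m_k(T)\to0$, and so
\begin{equation}\label{eq:newcost}
J(\bar\nu)=\int_0^T\Big[\lambda\ell(\bar a/\lambda)+\bar\zeta_1
+\sum_{k\ge1}g(\bar d_k,\bar r_k)\Big]dt.
\end{equation}
We compare the three terms as $\eps\to0$.

For the first term, convexity and \eqref{eq:dom} give
$0\le\ell(\bar a/\lambda)\le1+\ell(a/\lambda)$. Since $\bar a\to a$ in measure,
dominated convergence shows that
$\int_0^T\ell(\bar a/\lambda)\,dt\to\int_0^T\ell(a/\lambda)\,dt$. For the second
term, $\bar\zeta_1\to\zeta_1$ uniformly.

For the third term, $g(\bar d_k,\bar r_k)\to g(d_k,r_k)$ pointwise. Indeed, both
vanish where $r_k=0$, and elsewhere (G3) and \eqref{eq:close} apply. Moreover, by
(G1) and \eqref{eq:ell},
\[
g(\bar d_k,\bar r_k)\le\one_{G_k}\big(g(d_k,r_k)+d_k\log2\big)
\le c_k+d_k\le2c_k+2r_k.
\]
The last bound does not depend on $\eps$, and it is integrable over
$(k,t)\in\NN\times[0,T]$ by \eqref{eq:jensen}. The reverse Fatou lemma therefore
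gives
\[
\limsup_{\eps\to0}\int_0^T\sum_{k\ge1}g(\bar d_k,\bar r_k)\,dt
\le\int_0^T\sum_{k\ge1}g(d_k,r_k)\,dt.
\]
By \eqref{eq:jensen} and \eqref{eq:newcost}, $\limsup_{\eps\to0}J(\bar\nu)\le J(\nu)$.
In view of Steps 3 and 4, the pair $(\bar z,\bar\nu)$ has all the required
properties once $\eps$ is small enough. \qed

\section{Compact Sub-level Sets}\label{sec:compact}

Let $c<\infty$ and suppose that $I_T(z^j)\le c$ for all $j\in\NN$. By
\eqref{eq:contraction}, there are $\mu^j$ with $z^j\in\Sol(x,\mu^j)$ and
$J(\mu^j)\le c+1/j$. The sub-level sets of $J$ are compact, so along a subsequence
$\mu^j\to\nu$ with $J(\nu)\le c$. By Lemma \ref{lem:limit}, a further subsequence of
$z^j$ converges to some $z\in\Sol(x,\nu)$, and $I_T(z)\le c$ by
\eqref{eq:contraction}. Thus $\{I_T\le c\}$ is compact. This completes the proof of
Theorem \ref{thm:main}. \qed

\begin{thebibliography}{99}
\small

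\bibitem{AAPR}
A.~Agazzi, L.~Andreis, R.~I.~A. Patterson and D.~R.~M. Renger.
Large deviations for Markov jump processes with uniformly diminishing rates.
{\em Stochastic Process. Appl.} 152 (2022), 533--559. arXiv:2102.13040.

\bibitem{BDM}
A.~Budhiraja, P.~Dupuis and V.~Maroulas.
Variational representations for continuous time processes.
{\em Ann. Inst. Henri Poincar\'e Probab. Stat.} 47 (2011), 725--747.

\bibitem{BFW}
A.~Budhiraja, E.~Friedlander and R.~Wu.
Many-server asymptotics for join-the-shortest-queue: Large deviations and rare
events. {\em Ann. Appl. Probab.} 31 (2021), 2376--2419. arXiv:1904.04938.

\bibitem{BFWerr}
A.~Budhiraja, E.~Friedlander and R.~Wu.
Errata to ``Many-server asymptotics for join-the-shortest-queue: Large deviations
and rare events''. Included with arXiv:1904.04938.

\bibitem{CY}
H.~Chen and D.~D. Yao.
{\em Fundamentals of Queueing Networks}. Springer, New York, 2001.

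\bibitem{DGC}
J.~Dean, A.~Ganesh and E.~Crane.
Functional large deviations for Cox processes and $Cox/G/\infty$ queues, with a
biological application. {\em Ann. Appl. Probab.} 30 (2020), 2465--2490.
arXiv:1808.04347.

\bibitem{DZ}
A.~Dembo and O.~Zeitouni.
{\em Large Deviations Techniques and Applications}, 2nd edition.
Springer, New York, 1998.

\bibitem{DRW}
P.~Dupuis, K.~Ramanan and W.~Wu.
Large deviation principle for finite-state mean field interacting particle systems.
arXiv:1601.06219, 2016.

\bibitem{EG}
P.~Eschenfeldt and D.~Gamarnik.
Join the shortest queue with many servers. The heavy-traffic asymptotics.
{\em Math. Oper. Res.} 43 (2018), 867--886.

\bibitem{Garcia}
J.~Garcia.
An extension of the contraction principle.
{\em J. Theoret. Probab.} 17 (2004), 403--434.

\bibitem{HJP}
C.~Hirsch, B.~Jahnel and R.~I.~A. Patterson.
Space-time large deviations in capacity-constrained relay networks.
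{\em ALEA Lat. Am. J. Probab. Math. Stat.} 15 (2018), 587--615. arXiv:1609.06856.

\bibitem{MBLW}
D.~Mukherjee, S.~C. Borst, J.~S.~H. van Leeuwaarden and P.~A. Whiting.
Universality of power-of-$d$ load balancing in many-server systems.
{\em Stoch. Syst.} 8 (2018), 265--292. arXiv:1612.00723.

\bibitem{PR}
R.~I.~A. Patterson and D.~R.~M. Renger.
Large deviations of jump process fluxes.
{\em Math. Phys. Anal. Geom.} 22 (2019), article 21.

\bibitem{PV}
A.~A. Puhalskii and A.~A. Vladimirov.
A large deviation principle for join the shortest queue.
{\em Math. Oper. Res.} 32 (2007), 700--710.

\bibitem{SW}
A.~Shwartz and A.~Weiss.
Large deviations with diminishing rates.
{\em Math. Oper. Res.} 30 (2005), 281--310.

\end{thebibliography}

\end{document}
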